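# Moving Frames: The Minimal Number of Generating Difference Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A difference moving frame provides finitely many invariants that, together with their shifts, generate all invariants of a Lie group action on a lattice. White and Hydon asked how the number of generators is related to the number $q$ of dependent variables, the number $m$ of independent variables, the group and the normalization. This paper answers that question for $m\ge2$. If the generators may depend explicitly on the independent variables, the minimum is $q+1$, for every group of positive dimension and every normalization. For autonomous generators, the minimum is $q+1$ at every aperiodic configuration. At a configuration that is periodic modulo the group, with $N$ sites per period, it is $q+\lceil d/N\rceil$, where $d$ is computed from the cohomology of the period lattice with coefficients in the Lie algebra. In one borderline case, this formula is proved to within one in general, and exactly under a nondegeneracy condition. For example, discrete surfaces in Euclidean space need four generators generically, five on a cylinder and six on a plane.

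*Mathematics Subject Classification:* 39A14; 53A55; 58D19; 13D02

## 1 Introduction

The equivariant moving frame of Fels and Olver [3] reduces a problem with a Lie symmetry group to a problem for the invariants. The unknowns of the reduced problem are the generating invariants, so one would like to know how few of these are needed. For differential invariants, the frame provides generating sets and their syzygies [6, 13]. However, except for curves, minimal generating sets have been found case by case (see [7]).

Discrete moving frames [11] lead to the same question. The discrete Maurer–Cartan invariants, together with the invariantized dependent variables, form a generating set. This underlies the invariant calculus of variations for ordinary difference equations [12] and its extension by White and Hydon [18] to partial difference equations. For a group of dimension $R$, with $q$ dependent and $m$ independent variables, the set has up to $q+mR$ members. In examples, the syzygies allow many of them to be discarded. White and Hydon pose the problem of relating the number of generators to $q$, $m$, the group and the normalization [18, Section 3.1].

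The current paper finds this relation for all Lie groups with $R\ge1$ and all $m\ge2$. It has three parts.

1. No set of $q$ invariants generates, even locally. If explicit dependence on the independent variables is allowed, as it is in [18], then $q+1$ invariants generate on the whole domain of the frame (Theorems 3.1 and 3.2).

2. One usually wants autonomous generators. Let $\gamma(u)$ be the least number of these that generate at the configuration $u$. If $u$ is aperiodic, then $\gamma(u)=q+1$ (Theorem 4.4).

3. Suppose that $u$ is periodic modulo the group, with a period lattice $\Lambda$ of index $N$. Then $\Lambda$ acts on the Lie algebra $\mathfrak g$, and
$$
\gamma(u)=q+\Big\lceil \frac dN\Big\rceil,\qquad d=\max_\chi\big\{\dim H^1(\Lambda,\mathfrak g_{\mathbb C}\otimes\chi)-\dim H^0(\Lambda,\mathfrak g_{\mathbb C}\otimes\chi)\big\},
\tag{1.1}
$$
where $\chi$ ranges over the homomorphisms $\Lambda\to\mathbb C^*$ (Theorem 5.4). The only possible exception occurs when $d=m-1$ and $N$ divides $m-1$. In that case, $\gamma(u)$ exceeds the value in (1.1) by at most one, and Proposition 5.6 gives a sufficient condition for equality.

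So the normalization has no effect on these minima, and the group enters only through the monodromy of a periodic configuration.

The closest earlier result is Pogudin's primitive element theorem [14]. For an algebraic action, it can be applied over a difference transcendence basis to give $q+1$ generators for the field of rational invariants. It gives no lower bound, nor does it say at which configurations the generators work. Periodic configurations have been studied for the Euclidean group in rigidity theory, with bar lengths as the invariants. Our lower bound is a relative of the Guest–Hutchinson theorem on repetitive trusses [5]. Formula (1.1) extends the count of Borcea and Streinu [1] for periodic frameworks, and modules over the group ring of the lattice are used for infinitesimal rigidity in [8, 10].

The main difficulty is that infinitesimal rigidity is not enough. Generation requires a nonlinear reconstruction formula with a finite stencil, whereas the inverse function theorem on an infinite lattice usually produces an infinite stencil. We construct generators for which the reconstruction problem closes on a finite block of sites, including the boundary of that block.

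Section 2 fixes the definitions. Section 3 proves the lower bound and treats generators that depend on the base point. Sections 4 and 5 deal with aperiodic and periodic configurations respectively. The translation group serves as a running example. Further examples appear in Section 6, and Section 7 lists what remains open.

## 2 The basic ingredients

### 2.1 Difference moving frames

Let $M$ be a smooth manifold of dimension $q\ge1$, regarded as embedded in a Euclidean space; in [18], $M=\mathbb R^q$. A *configuration* is a map $u\colon\mathbb Z^m\to M$, where $m\ge2$. A Lie group $G$ of dimension $R\ge1$ acts smoothly on the copy of $M$ over each site $n\in\mathbb Z^m$, and the action may vary with $n$. We write $|n|$ for the maximum norm, $\mathbf 1_i$ for the $i$th unit vector, $\#F$ for the size of a finite set, and $C_b=\{0,\dots,b-1\}^m$.

Fix $W=C_w$. A *difference moving frame* consists of $G$-invariant open sets $U_n\subset M^{n+W}$ and smooth maps $\rho_n\colon U_n\to G$ such that $\rho_n(g\cdot u)=\rho_n(u)g^{-1}$. In particular, $G$ acts freely on each $U_n$. For finite $F\subset\mathbb Z^m$, let $U_F$ be the set of points of $M^F$ whose restriction to $n+W$ lies in $U_n$ whenever $n+W\subset F$. The *domain* $\mathcal U$ of the frame is defined in the same way, with $F=\mathbb Z^m$.

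If $n+W\subset F$, then $u\mapsto(\rho_n(u),\rho_n(u)\cdot u)$ identifies $U_F$ with the product of $G$ and a cross-section. Hence $U_F/G$ is a manifold of dimension $q\,\#F-R$. It is embedded in a Euclidean space by the *normalized invariants*, which are the coordinates of $\rho_n\cdot u(j)$, $j\in F$.

A *difference invariant* $\kappa$ with stencil $F$ is a family of smooth $G$-invariant functions $\kappa_n\colon U_{n+F}\to\mathbb R$. Its shift by $J$ is the family $(\kappa_{n+J})$.

Let $(T_Ju)(n)=u(n+J)$. We call the action and frame *homogeneous* if there is a homomorphism $J\mapsto\alpha_J$ from $\mathbb Z^m$ to $\operatorname{Aut}(G)$ such that
$$
T_J(g\cdot u)=\alpha_J(g)\cdot T_Ju,\qquad \rho_n(u)=\alpha_{-n}\big(\rho_0(T_nu)\big),
$$
with each $U_n$ the translate of $U_0$. This covers every action that is independent of $n$, as well as actions such as $u\mapsto bu+a+(-1)^{n^1+n^2}c$. In the homogeneous case, $\kappa$ is *autonomous* if $\kappa_n=\kappa_0\circ T_n$. The normalized invariants are autonomous. We call $(T_nu)|_F$ the *$F$-window* of $u$ at $n$.

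### 2.2 Generating sets

**Definition 2.1.** Difference invariants $\kappa^1,\dots,\kappa^k$ *generate at* $u\in\mathcal U$ if every cube $F$ has a finite set $F'$ with the following property. For each $n$, every smooth invariant function on $U_{n+F}$ agrees near $u$ with a smooth function of the $\kappa^\beta_j$, $j\in n+F'$. They *generate globally* if this function can be chosen to serve on all of $\mathcal U$. In the homogeneous case, $\gamma(u)$ is the least number of autonomous invariants that generate at $u$.

Here "near $u$" refers to the finitely many coordinates involved. The set $F'$ does not depend on $n$, so each difference invariant is an expression in finitely many shifts of the generators.

**Example 2.2.** For the running example, let $G=\mathbb R$ act on $M=\mathbb R$ by translation, with $\rho_n=-u(n)$. Up to sign, the Maurer–Cartan invariants are the $m$ forward differences $D_iu(n)=u(n+\mathbf 1_i)-u(n)$. They generate globally.

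### 2.3 Differentials of invariants

Fix $u\in\mathcal U$. Let $V_F=\bigoplus_{n\in F}T_{u(n)}M$, and let $V^*=\bigcup_FV_F^*$ be the space of finitely supported covectors. Write $v\cdot u$ for the infinitesimal action of $v\in\mathfrak g$. Define
$$
\pi\colon V^*\to\mathfrak g^*,\quad \pi(\omega)(v)=\omega(v\cdot u),\qquad \mathcal N=\ker\pi,\qquad\mathcal N_F=\mathcal N\cap V_F^*.
$$
If $F$ contains a translate of $W$, then $\pi(V_F^*)=\mathfrak g^*$ and $\mathcal N_F$ is the cotangent space of $U_F/G$.

A *local invariant* with stencil $F$ is a smooth germ at $u|_F$ that is annihilated by $\mathfrak g$. If $F$ is enlarged to contain a translate of $W$, a local invariant becomes a germ on $U_F/G$.

**Lemma 2.3.**

1. *In Definition 2.1, generation at $u$ need only be checked for $F=C_{w+1}$.*

2. *If the $\kappa^\beta$ generate at $u$, there is an $r$ such that, for all $n$, $\mathcal N_{n+C_{w+1}}$ lies in the span of the $d\kappa^\beta_j$ with $|j-n|\le r$. Moreover, for every cube $B$ of side at least $w$, $\mathcal N_B$ lies in the span of the $d\kappa_j^\beta$ with $j$ within distance $r$ of $B$.*

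3. *Let $F$ contain a translate of $W$. If some local invariants with stencils inside $F$ have differentials that span $\mathcal N_F$, then every invariant on $U_F$ is a smooth function of them near $u$.*

*Proof.* We use the standard Maurer–Cartan argument (see [11] and [18, Proposition 3.4]). Let $f$ be invariant on $U_B$, where $B$ is a cube, and let $n,j\in B$. Then
$$
f(u)=f(\rho_n\cdot u),\qquad \rho_n\cdot u(j)=\big(\rho_n\rho_j^{-1}\big)\cdot\big(\rho_j\cdot u(j)\big).
\tag{2.1}
$$
The factor $\rho_n\rho_j^{-1}$ is a product of elements $\rho_{l+\mathbf 1_i}\rho_l^{-1}$, $l\in B$, and their inverses. Both $\rho_l\cdot u(l)$ and $\rho_{l+\mathbf 1_i}\rho_l^{-1}$ are invariant maps on $U_{l+C_{w+1}}$. This proves part 1, and the chain rule gives part 2. In part 3, the given germs define an immersion of $U_F/G$, which has a smooth local left inverse. ∎

## 3 Generators that may depend on the base point

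Homogeneity is not assumed in this section.

**Theorem 3.1.** *No set of $q$ or fewer difference invariants generates at any $u\in\mathcal U$.*

*Proof.* Suppose otherwise. By adding zero functions, we may assume that there are exactly $q$ generators. Let $f_j^\beta=d\kappa^\beta_j$ at $u$. Choose $r\ge w$ as in Lemma 2.3, large enough that each $f_j^\beta$ is supported within distance $r$ of $j$.

First we find a large cube on which these covectors are independent. Take a cube of side $b$ and enlarge it by $r$ on each side. The enlarged cube indexes $q(b+2r)^m$ covectors, whose span has dimension at least $qb^m-R$. So the linear relations between them form a space of dimension $O(b^{m-1})$. The enlarged cube contains at least $\lfloor b/(6r+2)\rfloor^m$ disjoint cubes of side $6r+2$, and nonzero relations indexed by disjoint cubes are linearly independent. For large $b$, therefore, one of these cubes, $B_0$, carries no relation. Let $B_1$ be the concentric cube of side $4r+2$.

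Fix a nonzero $\mu\in\mathfrak g^*$, and choose $a_n\in V^*_{n+W}$ with $\pi(a_n)=\mu$. For each edge $(n,n+\mathbf 1_i)$ of $B_1$, the difference $a_{n+\mathbf 1_i}-a_n$ lies in $\mathcal N_{n+C_{w+1}}$. Thus
$$
a_{n+\mathbf 1_i}-a_n=\sum_{j\in B_0,\ \beta}c_j^\beta(n,i)\,f_j^\beta ,
$$
where the coefficients are unique and vanish if $|j-n|>r$. By uniqueness, the signed sum of each $c_j^\beta$ around any closed path in $B_1$ is zero. Hence there are functions $p_j^\beta$ on $B_1$ with
$$
c_j^\beta(n,i)=p_j^\beta(n+\mathbf 1_i)-p_j^\beta(n).
$$

The set $\{n\in B_1:|n-j|>r\}$ is the union of the slabs $n^i<j^i-r$ and $n^i>j^i+r$. There is a nonempty slab for each $i$, and nonempty slabs for different $i$ intersect. As $m\ge2$, the set is connected. So $p_j^\beta$ is constant on it, and we take this constant to be zero.

The covector $a_n-\sum p_j^\beta(n)f_j^\beta$ is now independent of $n\in B_1$, and it is supported within distance $2r$ of $n$. Comparing two sites at distance $4r+1$ shows that it is zero. However, its image under $\pi$ is $\mu$, which is a contradiction. ∎

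The bound is attained by using the frame only on a sparse sublattice. The data that link neighbouring frames then fit into one spare invariant. Storing sparse data in this way is a familiar device in symbolic dynamics (compare [9]).

**Theorem 3.2.** *Let $M$ be an open subset of $\mathbb R^q$. For every action and every difference moving frame, there are $q+1$ difference invariants that generate globally.*

*Proof.* Choose $L\ge w$ with $L^m\ge mqw^m$. Partition $\mathbb Z^m$ into the cells $c+C_L$, $c\in L\mathbb Z^m$, and let $c(n)$ label the cell that contains $n$. Let $\kappa_n^1,\dots,\kappa^q_n$ be the coordinates of $\rho_{c(n)}\cdot u(n)$.

For each $c$, the points $\rho_c\cdot u|_{c+L\mathbf 1_i+W}$, $i=1,\dots,m$, have $mqw^m$ coordinates in all. Assign these to distinct sites $n$ of the cell, as the values of $\kappa_n^0$. Set $\kappa^0_n=0$ at the remaining sites. All $q+1$ families are invariant and have bounded stencils.

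By equivariance,
$$
\rho_{c+L\mathbf 1_i}\rho_c^{-1}=\rho_{c+L\mathbf 1_i}(\rho_c\cdot u),
$$
which is a smooth function of the values of $\kappa^0$ on one cell. Products of these elements and their inverses give $\rho_c\rho_{c(j)}^{-1}$, and hence
$$
\rho_c\cdot u(j)=\big(\rho_c\rho_{c(j)}^{-1}\big)\cdot\big(\kappa^1_j,\dots,\kappa_j^q\big).
$$
An invariant $f$ on $U_{n+F}$ equals $f(\rho_{c(n)}\cdot u)$. So, throughout $\mathcal U$, it is a smooth function of generators within a bounded distance of $n$. ∎

## 4 Aperiodic configurations

From here on, the action and frame are homogeneous. An autonomous invariant cannot refer to a preferred sublattice, but it can use the configuration itself to distinguish nearby sites.

**Definition 4.1.** A configuration $u\in\mathcal U$ is *aperiodic* if each $J\ne0$ has a cube $F$ such that, for all $n$, the $F$-windows of $u$ at $n$ and $n+J$ lie in different $G$-orbits.

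In other words, no period persists on arbitrarily large patches.

### 4.1 A dimension estimate

Let $\delta=2^{-m}/(q+1)$. Choose an integer $t\ge R/\delta$ and put $\ell=w+2t$. Choose $p\ge\ell$ so large that $b=p+\ell-1$ satisfies $(b/p)^m\le1+\delta$. Let
$$
E=C_\ell,\qquad P=C_p,\qquad B=P+E=C_b.
$$
Work at any point of $U_B$, and identify $\mathfrak g$ with its image in $V_B$. Then $V_B/\mathfrak g$ is dual to $\mathcal N_B$. For $S\subset P$, define the following objects.

- $X_S$ is the set of sites of $B$ that lie in no $j+E$ with $j\in P\setminus S$.
- $Y_S$ is the image of $V_{X_S}$ in $V_B/\mathfrak g$.
- $Z_S\supset Y_S$ is the annihilator in $V_B/\mathfrak g$ of all $\mathcal N_{j+E}$ with $j\in P\setminus S$.

**Lemma 4.2.** *For every $S\subset P$,*
$$
\#X_S\le(1+\delta)\,\#S,\qquad \dim(Z_S/Y_S)\le\delta\,\#S.
$$

*Proof.* Divide $[0,1)^m$ into equal half-open cubes in two ways, indexed by $B$ and by $P$. If the cubes of $x\in B$ and $j\in P$ meet, then
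$$
j^i<(x^i+1)p/b\le x^i+1,\qquad x^i<(j^i+1)b/p\le j^i+\ell,
$$
so $x\in j+E$. Therefore the cubes indexed by $X_S$ are covered by those indexed by $S$. Comparing volumes gives the first inequality.

Join $j,j'\in P\setminus S$ if $|j-j'|\le2t$, and let $c$ be the number of components of the resulting graph. A representative of an element of $Z_S$ coincides with an element of $\mathfrak g$ on each $j+E$, $j\in P\setminus S$. If $j$ and $j'$ are joined, their stencils share a translate of $W$, so the two elements of $\mathfrak g$ are equal. Hence $Z_S=Y_S$ if $c\le1$, and $\dim(Z_S/Y_S)\le R(c-1)$ otherwise.

Suppose that $c\ge2$. Walk by unit steps within $P$ from any component to another. The distance to the first component takes each of the values $1,\dots,t$, and the points at which it does so lie in $S$. Different components give different points, because components are more than $2t$ apart. Thus $\#S\ge ct$, and $R(c-1)\le\delta\,\#S$. ∎

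### 4.2 Construction of the generators

Let $E_0=C_{w+1}$, let $F\supset E_0$ be a cube, and let $H$ be a cube that contains $B$ and $P+F+E_0$. Call a point of $U_H$ *separated* if its $F$-windows at distinct points of $P$ lie in different orbits.

The next proof uses a dimension count of the kind found in delay embedding theorems [15]. As in [14], the coefficients are polynomials in one of the generators.

**Proposition 4.3.** *Given countably many separated points, there are $q+1$ autonomous invariants and an open set $O\subset U_H$ containing those points, with the following property. The invariants generate at every $u\in\mathcal U$ whose $H$-windows all lie in $O$. They can be chosen to be polynomials in the normalized invariants and their shifts.*

*Proof.* The first generator, $\theta$, is a linear combination of the normalized invariants on $E_0$. Consider the countably many $E_0$-windows of the given points. We require that $\theta$ takes different values on windows in different orbits. We also require that, at each window, $d\theta$ has a nonzero component at each of the $2^m$ corners of $E_0$. This is possible at any one corner, because $E_0$ with that corner removed contains a translate of $W$. Each requirement excludes a proper linear subspace of coefficients, so all of them can be met.

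Let $\Theta_n=(\theta_{n+i})_{i\in F}\in\mathbb R^F$. Suppose that $\Theta_j=\Theta_{j'}$ at a given point, with $j,j'\in P$. Then the translates of this point by $j$ and $j'$ are related by a group element on each $i+E_0$, $i\in F$. Adjacent cubes $i+E_0$ share a translate of $W$, so these group elements are all equal. As the point is separated, $j=j'$. Thus the vectors $\Theta_j$, $j\in P$, are distinct.

Fix one of the given points. Let $Z\subset V_B/\mathfrak g$ be the common kernel of those $d\theta_j$ for which $j+E_0\subset B$. Every site of $X_S$ is a corner of some such cube $j+E_0$. For at least $2^{-m}\#X_S$ of the sites, it can be taken to be the same corner. Order the sites by a linear function whose maximum on $E_0$ is attained only at that corner. The corresponding covectors $d\theta_j$ are then triangular, so they are independent on $V_{X_S}$, and hence on $Y_S$. Lemma 4.2 gives
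$$
\dim(Z\cap Z_S)\le(q-2^{-m})(1+\delta)\,\#S+\delta\,\#S\le q\,\#S.
\tag{4.1}
$$

Now choose covectors $f_j^1,\dots,f_j^q\in\mathcal N_{j+E}$ for each $j\in P$. For a line in $Z$, let $S$ be the set of those $j$ for which the line does not annihilate $\mathcal N_{j+E}$. By (4.1), the lines with a given $S$ form a manifold of dimension at most $q\,\#S-1$. The choices of covectors that annihilate any one of these lines form a subspace of codimension $q\,\#S$. So almost every choice annihilates no line in $Z$. For such a choice, the $f_j^\beta$ and the $d\theta_j$ above span $\mathcal N_B$.

Let $y^s$ be the normalized invariants on $E$. The remaining generators are
$$
\kappa^\beta_n=\sum_s a^\beta_s(\Theta_n)\,y_n^s,\qquad\beta=1,\dots,q,
$$
where the $a_s^\beta$ are polynomials of degree less than $\#P$. Let $O$ be the open set on which the covectors
$$
d\theta_j\quad(j+E_0\subset B),\qquad \sum_sa_s^\beta(\Theta_j)\,dy_j^s\quad(j\in P,\ 1\le\beta\le q)
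\tag{4.2}
$$
span $\mathcal N_B$. At each given point, the $dy_j^s$ span $\mathcal N_{j+E}$, and the values $a_s^\beta(\Theta_j)$ can be prescribed arbitrarily by interpolation. So the point lies in $O$ unless the coefficients of the polynomials lie in a proper algebraic subset. Choose the coefficients outside these countably many subsets.

Finally, let $A=(A^\beta_{s,j})$ be free parameters. At a point of $O$, with $A_{s,j}^\beta=a_s^\beta(\Theta_j)$, the spanning property of (4.2) says that
$$
(z,A)\longmapsto\Big(\big(\theta_j(z)\big)_{j+E_0\subset B},\ \Big(\sum_sA^\beta_{s,j}\,y^s_j(z)\Big)_{j\in P,\ \beta},\ A\Big),\qquad z\in U_B/G,
$$
is an immersion. Take a smooth local left inverse and substitute $A^\beta_{s,j}=a^\beta_s(\Theta_j)$. This expresses $z$ as a smooth function of finitely many shifts of $\theta,\kappa^1,\dots,\kappa^q$. The same argument applies at every $H$-window that lies in $O$. As $B\supset C_{w+1}$, Lemma 2.3(1) completes the proof. ∎

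**Theorem 4.4.**

1. *If $u$ is aperiodic, then $\gamma(u)=q+1$.*

2. *There are a cube $H$, a dense open set $O\subset U_H$ and a single set of $q+1$ autonomous invariants that generate at every $u\in\mathcal U$ whose $H$-windows all lie in $O$.*

*Proof.* For part 1, choose $F$ large enough to satisfy Definition 4.1 for all nonzero $J\in P-P$. Then all $H$-windows of $u$ are separated. Apply Proposition 4.3 and Theorem 3.1.

For part 2, take $F=E_0$. For distinct $j,j'\in P$, the set on which the two $F$-windows lie in the same orbit is closed. Some corner $x$ of $j+F$ lies outside $j'+F$. Any group element that relates the two windows is determined without using the value at $x$, so changing this value alone destroys the relation. Hence the closed set is nowhere dense. Apply Proposition 4.3 to a countable dense set of separated points. ∎

**Example 4.5** (Example 2.2 cont.)**.** For the translation group, two explicit generators are
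$$
\theta=D_1u,\qquad\kappa=\sum_{i=2}^m(D_1u)^{i-2}D_iu.
$$
A shift of $D_iu$ in the first direction differs from $D_iu$ by a linear combination of shifts of $\theta$. So $m-1$ consecutive values of $\kappa$ in that direction give a Vandermonde system for $D_2u,\dots,D_mu$. It can be solved wherever the corresponding values of $\theta$ are distinct. Thus two invariants generically replace all $m$ Maurer–Cartan invariants.

## 5 Periodic configurations

### 5.1 Monodromy and cohomology

The *period lattice* of $u\in\mathcal U$ is $\Lambda=\{J:T_Ju\in G\cdot u\}$. In this section, $u$ is *periodic*, meaning that $\Lambda$ has finite index $N$ in $\mathbb Z^m$.

For $\lambda\in\Lambda$, freeness gives a unique $g_\lambda$ with $T_\lambda u=g_\lambda\cdot u$. The maps $\Phi_\lambda(u')=g_\lambda^{-1}\cdot T_\lambda u'$ fix $u$, and by uniqueness they define an action of $\Lambda$. They satisfy
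$$
d\Phi_\lambda(v\cdot u)=(\varphi(\lambda)v)\cdot u,\qquad\varphi(\lambda)=\operatorname{Ad}(g_\lambda^{-1})\circ d\alpha_\lambda.
$$
The representation $\varphi$ of $\Lambda$ on $\mathfrak g$ is the *monodromy*. Choose a basis $\lambda_1,\dots,\lambda_m$ of $\Lambda$, and let $\varphi_i=\varphi(\lambda_i)$.

**Definition 5.1.** For $z\in(\mathbb C^*)^m$, let
$$
d(z)=\dim\big\{(v_1,\dots,v_m)\in\mathfrak g_{\mathbb C}^m:(\varphi_i-z_i)v_j=(\varphi_j-z_j)v_i\text{ for all }i,j\big\}-R,
\tag{5.1}
$$
and let $d=\max_zd(z)$.

The Koszul complex of the commuting operators $\varphi_i-z_i$ computes $H^*(\Lambda,\mathfrak g_{\mathbb C}\otimes\chi)$, where $\chi(\lambda_i)=z_i^{-1}$. Denote the dimensions of its cohomology groups by $h^i(z)$. The space in (5.1) consists of its one-cocycles, and the coboundaries have dimension $R-h^0(z)$. So $d(z)=h^1(z)-h^0(z)$, in agreement with (1.1). The complex is exact unless $z$ is a joint eigenvalue of the $\varphi_i$. Hence $d$ is found by computing at most $R$ matrix ranks.

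Let $\Delta$ be a set of representatives for $\mathbb Z^m/\Lambda$, and let $Q=Nq$. The pullback $x_i=\Phi_{\lambda_i}^*$ maps $V_F^*$ onto $V^*_{F+\lambda_i}$. So
$$
V^*=\mathcal A\otimes V^*_\Delta,\qquad\mathcal A=\mathbb R\big[x_1^{\pm1},\dots,x_m^{\pm1}\big],
$$
is a free $\mathcal A$-module of rank $Q$. Let $x_i$ act on $\mathfrak g^*$ by the transpose of $\varphi_i$. Then
$$
0\longrightarrow\mathcal N\longrightarrow\mathcal A^Q\stackrel{\pi}{\longrightarrow}\mathfrak g^*\longrightarrow0
\tag{5.2}
$$
is an exact sequence of $\mathcal A$-modules. Let $\mathbb C_z$ be the module $\mathbb C$ on which $x_i$ acts as $z_i$.

**Lemma 5.2.** *The fibre $\mathcal N\otimes_{\mathcal A}\mathbb C_z$ has dimension $Q+d(z)$. Moreover,*
$$
m-1\le d\le(m-1)R.
$$

*Proof.* Tensoring the Koszul resolution of $\mathbb C_z$ with $\mathfrak g^*$ gives the dual of the complex above. So $\operatorname{Tor}_i(\mathfrak g^*,\mathbb C_z)$ has dimension $h^i(z)$. The first statement follows from the exact sequence
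$$
0\to\operatorname{Tor}_1(\mathfrak g^*,\mathbb C_z)\to\mathcal N\otimes\mathbb C_z\to\mathbb C^Q\to\mathfrak g^*\otimes\mathbb C_z\to0.
$$

The upper bound on $d$ is clear from (5.1). For the lower bound, localize $\mathfrak g^*_{\mathbb C}$ at a joint eigenvalue $z$. This gives a nonzero module of finite length over a regular local ring of dimension $m$. Its minimal presentation is an $h^0(z)\times h^1(z)$ matrix, whose minors of order $h^0(z)$ generate an ideal of height $m$. In a Noetherian ring, a proper ideal generated by the minors of order $a$ of an $a\times a'$ matrix, $a\le a'$, has height at most $a'-a+1$ (see [2]). Hence $m\le d(z)+1$. ∎

### 5.2 The number of generators

Define the blocks
$$
\Delta_b=\Delta+\Big\{\sum_i j^i\lambda_i:0\le j^i\le b\Big\}.
$$
Then $V^*_{\Delta_b}$ consists of the polynomials of degree at most $b$ in each $x_i$, with coefficients in $V_\Delta^*$.

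**Lemma 5.3.** *Let $\psi^1,\dots,\psi^K$ be local invariants at $u$. Suppose that, for all large $b$, the differentials of those $\psi^s\circ\Phi_\lambda$ whose stencils lie in $\Delta_b$ span $\mathcal N_{\Delta_b}$. Then $\gamma(u)\le\lceil K/N\rceil$.*

*Proof.* Add zero germs so that $K=Nk$ with $k=\lceil K/N\rceil$. Relabel the germs as $\psi^{\beta,n}$, where $1\le\beta\le k$ and $n\in\Delta$.

For a sufficiently large cube $E\supset W$ centred at the origin, the $E$-windows of $u$ at the points of $\Delta$ lie in distinct orbits. Otherwise, two windows would be related by a group element for every such $E$. By freeness, this element would not depend on $E$, so two points of $\Delta$ would differ by a period.

Enlarge $E$ so that it contains the stencil of every $\psi^{\beta,n}\circ T_{-n}$. For fixed $\beta$, these are germs at $N$ distinct points of the manifold $U_E/G$. Choose a smooth function $\kappa_0^\beta$ with these germs. The resulting autonomous invariants satisfy $\kappa^\beta_{n+\lambda}=\psi^{\beta,n}\circ\Phi_\lambda$ near $u$.

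Fix $b$ so large that the hypothesis holds and every translate of $C_{w+1}$ lies in some $\lambda+\Delta_b$. Parts 3 and 1 of Lemma 2.3 show that $\kappa^1,\dots,\kappa^k$ generate at $u$. ∎

Arbitrary module generators of $\mathcal N$ need not satisfy the hypothesis of this lemma, because covectors near the boundary of a block may require shifts that protrude from it. To control the boundary, we compactify $(\mathbb C^*)^m$ and require generation at infinity as well. The count of sections below is the one behind the Forster–Swan bound [17].

We use two theorems of Serre [16]. If $\mathcal F$ is a coherent sheaf on a projective variety with very ample sheaf $\mathcal O(1)$, then for all large $b$, the sheaf $\mathcal F(b)$ is generated by its global sections and $H^1(\mathcal F(b))=0$.

**Theorem 5.4.** *At every periodic configuration,*
$$
q+\Big\lceil\frac dN\Big\rceil\le\gamma(u)\le q+\Big\lceil\frac{\max(d,m)}N\Big\rceil.
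$$
*Consequently, $\gamma(u)=q+\lceil d/N\rceil$, except possibly when $d=m-1$ and $N$ divides $m-1$.*

*Proof.* Suppose that $k$ autonomous invariants generate at $u$. As $\kappa_{n+\lambda}=\kappa_n\circ\Phi_\lambda$, Lemma 2.3(2) shows that the $Nk$ covectors $d\kappa^\beta_n$, $n\in\Delta$, generate the module $\mathcal N$. By Lemma 5.2, $Nk\ge Q+d$. This is the lower bound.

For the upper bound, let $K=Q+\max(d,m)$ and $\mathbb X=(\mathbb P^1_{\mathbb C})^m$. Let $\mathcal O(b)$ be the sheaf of functions with poles of order at most $b$ along each divisor $x_i=\infty$. The sheaf $\mathcal O(1)$ is very ample. The module $\mathfrak g^*_{\mathbb C}$ defines a coherent sheaf $\mathcal G$ on $\mathbb X$, supported at finitely many points of $(\mathbb C^*)^m$. Let $\mathcal F$ be the kernel of the map $\mathcal O^Q\to\mathcal G$ given by (5.2). Then
$$
H^0(\mathbb X,\mathcal F(b))=\mathcal N_{\Delta_b}\otimes\mathbb C.
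\tag{5.3}
$$

Choose $e$ so that $\mathcal F(e)$ is generated by its global sections, and consider $K$-tuples of such sections. Away from the support of $\mathcal G$, the sheaf is locally free of rank $Q$. The tuples that fail to span the fibre at one such point have codimension $K-Q+1\ge m+1$. As $\dim\mathbb X=m$, those that fail at some such point lie in a proper algebraic subset. At each of the finitely many remaining points, the fibre has dimension at most $Q+d\le K$, so again a generic tuple spans it.

Real tuples are Zariski dense. Hence there are $f_1,\dots,f_K\in\mathcal N_{\Delta_e}$ that span every fibre. By Nakayama's lemma, they define a surjection $\mathcal O(-e)^K\to\mathcal F$. Serre's vanishing theorem, applied to its kernel, shows that
$$
H^0(\mathbb X,\mathcal O(b-e))^K\longrightarrow H^0(\mathbb X,\mathcal F(b))
$$
is surjective for all large $b$. Use (5.3) and take real parts. The result is that the covectors
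$$
x_1^{j^1}\cdots x_m^{j^m}f_s,\qquad 0\le j^i\le b-e,\quad1\le s\le K,
$$
span $\mathcal N_{\Delta_b}$.

We may assume that $e$ was chosen so that $\Delta_e$ contains a translate of $W$. Then $f_s=d\psi^s$ for a local invariant $\psi^s$ with stencil $\Delta_e$. All of the shifted stencils above lie in $\Delta_b$, so Lemma 5.3 gives the upper bound.

Finally, $d\ge m-1$. So the two bounds differ only if $d=m-1$ and $\lceil(m-1)/N\rceil\ne\lceil m/N\rceil$, that is, $N$ divides $m-1$. ∎

**Corollary 5.5.**

1. *If $N\ge\max\{m,(m-1)R\}$, then $\gamma(u)=q+1$.*

2. *Suppose that the monodromy is diagonalizable over $\mathbb C$ and that its largest joint eigenspace has dimension $\nu\ge2$. Then*
$$
\gamma(u)=q+\Big\lceil\frac{(m-1)\nu}N\Big\rceil .
$$

*Proof.* Part 1 follows from Lemma 5.2 and Theorem 5.4. For part 2, note that $d(z)$ is additive over direct sums. The joint eigenspace for $z$ contributes $m-1$ times its dimension, and the other eigenspaces contribute zero. So $d=(m-1)\nu\ge m$. ∎

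### 5.3 The borderline case

When the two bounds in Theorem 5.4 differ, one can often attain the lower bound by working along rows. Let $\Gamma_j=\Delta+\{0,\lambda_1,\dots,j\lambda_1\}$.

**Proposition 5.6.** *Suppose that, for some choice of $\Delta$ and of the basis of $\Lambda$,*

- *the minimal polynomial of $\varphi_1$ has degree $R$;*
- *for each $j\ge0$, the orbits of $G$ in $M^{\Gamma_j}$ have constant dimension near $u$.*

*Then $d=m-1$ and $\gamma(u)=q+\lceil d/N\rceil$.*

*Proof.* First we construct $Q$ invariants of a single row, using a minimal basis in the sense of Forney [4]. Let $L_j\subset V_\Delta^*$ be the space of coefficients of $x_1^j$ in elements of $\mathcal N_{\Gamma_j}$. These spaces increase with $j$, and $L_R=V^*_\Delta$ by the Cayley–Hamilton theorem. Choose a basis of $V_\Delta^*$ adapted to this filtration. Lift each basis vector to some $f_s\in\mathcal N_{\Gamma_{j_s}}$, where $j_s$ is the level at which it first appears.

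By induction on the degree, the covectors $x_1^lf_s$ with $0\le l\le b-j_s$ span $\mathcal N_{\Gamma_b}$. By the second hypothesis and the Frobenius theorem, each $f_s$ is the differential of a local invariant with stencil $\Gamma_{j_s}$.

Next we link adjacent rows. By the first hypothesis, every $\varphi_i^{\pm1}$ is a polynomial in $\varphi_1$. Hence $\pi(V^*_{\Gamma_a})=\mathfrak g^*$ for some $a$. Let $\mu$ be a cyclic vector for the transpose of $\varphi_1$. Choose $\omega,\omega_2,\dots,\omega_m\in V^*_{\Gamma_a}$ with $\pi(\omega)=\pi(x_i\omega_i)=\mu$, and put
$$
f_i'=\omega-x_i\omega_i\in\mathcal N,\qquad i=2,\dots,m.
$$
The action on the stencil $\Gamma_a\cup(\Gamma_a+\lambda_i)$ is locally free near $u$. So $f'_i$ is the differential of a local invariant with this stencil.

Let $b\ge a+R$, and apply $\pi$ separately on each row of $\Delta_b$. This maps $\mathcal N_{\Delta_b}$ into the space of families in $\mathfrak g^*$, indexed by the rows, whose sum is zero. The kernel is spanned by shifts of the $f_s$. For two rows that are adjacent in the $i$th direction, $R$ consecutive shifts of $f'_i$ give families whose entries in these rows are $\mu'$ and $-\mu'$, with $\mu'$ running through a basis of $\mathfrak g^*$. Such families span the target space.

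Thus Lemma 5.3 applies with $K=Q+m-1$. The same $K$ covectors generate the module $\mathcal N$, so $d=m-1$ by Lemma 5.2. Theorem 5.4 supplies the matching lower bound. ∎

**Remark 5.7.** For ordinary difference equations ($m=1$), the first step of this proof gives $q$ generators whenever the second hypothesis holds. The extra generator required by Theorem 3.1 is a feature of partial difference equations.

**Example 5.8** (Example 2.2 cont.)**.** The translation group always satisfies the hypotheses of Proposition 5.6. Hence $\gamma(u)=1+\lceil(m-1)/N\rceil$. At a linear configuration, $m$ autonomous generators are needed. Two suffice as soon as a period contains at least $m-1$ sites.

## 6 Examples

**Example 6.1.** The running example of [18] is the group $u\mapsto bu+a$, $b>0$, with $q=1$ and $m=2$. Two generators are used there. By Theorem 3.1, no choice of normalization can reduce this number.

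Now let $m$ be arbitrary, and use the frame that normalizes $u(n)$ and $u(n+\mathbf 1_1)$ to $0$ and $1$. Two generators still suffice at every aperiodic configuration. However, consider
$$
u(n)=\zeta_1^{n^1}\cdots\zeta_m^{n^m},\qquad \zeta_1>1,\quad \zeta_i>0.
$$
Here $N=1$, and $\varphi_1$ has two distinct eigenvalues. Near $u$, the orbits have dimension one on a single site and two on longer rows. Proposition 5.6 gives $\gamma(u)=m$.

**Example 6.2.** Let $G$ be semisimple, of rank at least two, with an action that is independent of $n$. Suppose that the $g_\lambda$ are exponentials of elements of one Cartan subalgebra, and that the roots give distinct nontrivial characters of $\Lambda$. The largest joint eigenspace is then the complexified Cartan subalgebra, so
$$
\gamma(u)=q+\Big\lceil\frac{(m-1)\operatorname{rank}G}{N}\Big\rceil.
$$

For comparison, let any group with $R\ge2$ act on itself by left multiplication. A constant configuration has trivial monodromy, so $\gamma(u)=mR$. In this case, no autonomous generating set is smaller than the Maurer–Cartan set.

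**Example 6.3.** Let $G=SE(m)$ act on $\mathbb R^m$, where $m\ge3$. Let $u\in\mathcal U$ be a crystal, so that the $g_{\lambda_i}$ are translations by linearly independent vectors $a_i$. The only joint eigenvalue is $z=(1,\dots,1)$.

Write $v_i=(\Omega_i,\tau_i)$, where $\Omega_i$ is skew-symmetric and $\tau_i$ is a translation. The equations in (5.1) become $\Omega_ia_j=\Omega_ja_i$. The array $\langle\Omega_ia_j,a_k\rangle$ is symmetric in $i,j$ and skew in $j,k$, so it vanishes. The $\tau_i$ are arbitrary. Hence $d=m^2-m(m+1)/2=m(m-1)/2$, and
$$
\gamma(u)=m+\Big\lceil\frac{m(m-1)}{2N}\Big\rceil.
$$
The number $Q+d=mN+\binom m2$ is the number of bars per period in a minimally rigid periodic framework [1]. For $N=1$, we obtain $\gamma(u)=m(m+1)/2$, the number of components of the strain tensor. An aperiodic configuration needs only $m+1$ generators.

**Example 6.4.** Discrete surfaces in Euclidean space have $m=2$, $q=3$ and $G=SE(3)$. Use the Gram–Schmidt frame, whose domain requires that $u(n)$, $u(n+\mathbf 1_1)$ and $u(n+\mathbf 1_2)$ are not collinear. At an aperiodic surface, $\gamma(u)=4$.

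A lattice on a circular cylinder is generated by two screw motions with a common axis, so $N=1$. Suppose that their angles are not both multiples of $\pi$. Then $\mathfrak g_{\mathbb C}$ splits into three two-dimensional generalized joint eigenspaces, each of which has $d(z)\le2$. The monodromy is trivial on the space spanned by the axial rotation and translation. Therefore $d=2$ and $\gamma(u)=5$.

For a planar lattice, $u(n)=n^1a_1+n^2a_2$, the equations in (5.1) reduce to $\Omega_1a_2=\Omega_2a_1$. These are three independent conditions on twelve unknowns. Therefore $d=9-6=3$ and $\gamma(u)=6$, which is the number of coefficients in the first and second fundamental forms.

## 7 Concluding remarks

For partial difference equations, reduction by a Lie group requires at least one more unknown than the original problem has. One extra unknown is enough at aperiodic configurations, and everywhere if dependence on the base point is allowed. In particular, the invariant Euler–Lagrange equations of [18, Proposition 4.1] can then be formed with a $(q+1)\times q$ matrix of difference operators, however large the group is. The price is a wider stencil, which we have not tried to minimize.

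Three questions remain open. The first is whether the upper value in Theorem 5.4 ever occurs in the borderline case when the hypotheses of Proposition 5.6 fail. The second concerns configurations that are neither periodic nor aperiodic, such as crystals with defects. Theorems 3.1 and 3.2 apply to these, but we have not determined their autonomous number $\gamma(u)$. The third is to find the counterpart of (1.1) for differential-difference equations, where the group may also act on the continuous independent variables.
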